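\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ACF}{\mathrm{ACF}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\spn}{span}

\title[Shortest witnesses and the $n$-variable theorem]{Shortest witnesses: a simple proof of the $n$-variable theorem and of its applications to preservation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

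\begin{document}

\begin{abstract}
Joonhee Kim introduced a class of dividing lines given by positive consistency-inconsistency configurations. His $n$-variable theorem says that a theory on the wild side of such a line has a witness whose consistent part has a realization of full algebraic dimension. We give a short proof, which shows that every realization of every shortest witness has this property. We also give short proofs that these dividing lines are preserved by
\begin{itemize}
\item[(i)] generic trivializations,
\item[(ii)] lovely pairs, $H$-structures and generic subspaces,
\item[(iii)] algebraically closed fields with a distinguished subfield,
\item[(iv)] generic non-commutative derivations.
\end{itemize}
All arities are treated at once. In higher arity this removes the assumption $\acl=\dcl$ from (i) and adds (iii). We also show that each of these dividing lines contains all stable theories, which answers a question of Kim.
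\end{abstract}

\maketitle

\section{Introduction}

We simplify the proofs of the $n$-variable theorem of Kim \cite{Kim26} and of the preservation theorems that accompany it. Many dividing lines ask whether some formula $\varphi(x,y)$ has a family of instances in which certain subfamilies are consistent and others are inconsistent. Shelah \cite{She00} proposed studying such patterns in general, and Bailetti \cite{Bai24} developed this point of view.

Kim indexes the parameters by a structure $\I$ with the modeling property. He prescribes one consistent set $X$ and finitely many inconsistent sets $Y$. This gives a class $\mathfrak D_{n\text{-var}}$ of dividing lines, and a larger class $\mathfrak D^h_{n\text{-var}}$ in which $\varphi$ takes $k$ indexed parameters at a time. He shows that the first class contains stability, simplicity, NIP, NTP$_1$, NTP$_2$, NATP, NCTP and NBTP, among others, and that the second contains NOP$_k$, NFOP$_k$ and NIP$_k$. We neither use nor reprove these identifications. Our subject is the two general theorems about the classes. The first is \cite[Theorem 4.3]{Kim26} and its higher-arity version, in a slightly stronger form.

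\begin{thmA}[$n$-variable theorem]
Let $D\in\mathfrak D^h_{n\text{-var}}$ and $T\notin D$. Let $\varphi(x,y)$ witness this with $(a_\eta)_{\eta\in\I}$, where $|x|$ is as small as possible. Then every realization of the consistent part has algebraic dimension $|x|$ over $(a_\eta)_{\eta\in\I}$.
\end{thmA}

\begin{thmB}
Let $D\in\mathfrak D^h_{n\text{-var}}$ and let $T$ be complete. Then $T\in D$ if and only if $T'\in D$, where $T'$ is any of the following:
\begin{itemize}
\item[(i)] the generic trivialization $T^{gt}$, for $T$ geometric;
\item[(ii)] the theory $T_P$ of lovely pairs, for $T$ geometric;
\item[(iii)] the theory $T^{ind}$ of $H$-structures, for $T$ geometric;
\item[(iv)] the expansion $T^G_K$ by a generic $K$-subspace, for $T$ a geometric theory of $\mathbb F$-vector spaces with $\acl=\spn_{\mathbb F}$ and $K$ a subfield of $\mathbb F$;
\item[(v)] $\ACF_T$, for $T$ a theory of fields;
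\item[(vi)] a completion of $T^{\bar\delta,nc}_g$, for $T$ an algebraically bounded theory of fields of characteristic $0$ and any number of derivations.
\end{itemize}
In (iv)--(vi), $T$ may have additional structure.
\end{thmB}

For $\mathfrak D_{n\text{-var}}$, Theorem B is due to Kim. For $\mathfrak D^h_{n\text{-var}}$ he proves (ii)--(iv) and (vi), and (i) when $\acl=\dcl$. Cases for particular dividing lines were known earlier; see for example \cite{BV14,BK16,BdV22,dKN21,FT,KK25}.

The plan of removing an algebraic coordinate and absorbing the new parameters by cofinality is Kim's. He removes the coordinate by stabilizing an intersection of finite definable sets, and iterates down to a separate one-variable lemma. He then repeats the argument for a unary predicate and again for higher arity. We use only that an algebraic type is isolated. With a minimal choice of witness, this gives all three statements from one formula, (\ref{eq:psi}) below.

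For Theorem B, cases (i)--(v) follow a common scheme. We lengthen the parameters until a type in the smaller language decides the witnessing formula, and then apply compactness. For (i) and (v) this rests on Lemma \ref{lem:names}, which names algebraic elements in a way compatible with concatenation. It replaces the dimension analysis of definable sets in Kim's proof of (i). For (vi), we pass to a first-order differential system and differentiate once. This replaces his induction on a well-ordering of tuples of finite sets of derivatives.

Several ingredients are borrowed. The tree of variables in Lemma \ref{lem:generic} is from \cite[Proposition 5.1]{Kim26}. The colouring in Lemma \ref{lem:long} and the use of a basis over $H$ in Theorem \ref{thm:pairs} follow \cite[Sections 5, 6 and 10]{Kim26}. Lemma \ref{lem:bf} is the back-and-forth of Berenstein and Vassiliev \cite{BV10,BV16}. The closed sets in Lemma \ref{lem:names} come from Ressayre's proof of the uniqueness of constructible models; see \cite[Chapter 10]{Poi00}. Differentiating minimal polynomials is standard, and is used in \cite{FT,Kim26}. No result of \cite{Kim26} is assumed.

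\section{Preliminaries}

We work in a saturated monster model $\M$ of a complete $L$-theory $T$. A tuple is \emph{independent} over a set $B$ if none of its coordinates is algebraic over $B$ and the other coordinates. For a finite tuple $b$, this says that $b$ has algebraic dimension $|b|$ over $B$.

\begin{notation}
Fix an index structure $\I$ and $k\ge1$. For finite tuples of indices, $\bar\eta\sim\bar\nu$ means that they have the same quantifier-free type.
\begin{itemize}
\item[(i)] An \emph{array} is a family $a=(a_\eta)_{\eta\in\I}$ of tuples of one small, possibly infinite, length. We write $A$ for the set of all its entries, and $a_{\bar\eta}$ for the concatenation indexed by $\bar\eta$.
\item[(ii)] The array is \emph{indiscernible over $B$} if $\bar\eta\sim\bar\nu$ implies $a_{\bar\eta}\equiv_Ba_{\bar\nu}$.
\item[(iii)] For $S\subseteq\I^k$, we say that $b$ realizes $\varphi(x,y)$ \emph{along $S$} if $\models\varphi(b,a_s)$ for all $s\in S$. If there is such a $b$, then $\varphi$ is \emph{consistent along $S$}.
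\end{itemize}
\end{notation}

\begin{definition}\label{def:conf}
Let $X\subseteq\I^k$, and let $\bar Y$ be a nonempty finite set of nonempty subsets of $\I^k$. Put $\X=\{s\in\I^k:s\sim t\text{ for some }t\in X\}$. We call $(\I,k,X,\bar Y)$ a \emph{configuration} if the following hold.
\begin{itemize}
\item[(i)] (Modeling.) For every array $a$, in any theory, and every small $B$, there is an array $a'$ that is indiscernible over $B$ and \emph{based on} $a$. This means that each $L(B)$-formula true of $a'_{\bar\eta}$ is true of $a_{\bar\nu}$ for some $\bar\nu\sim\bar\eta$.
\item[(ii)] $\I^k$ has finitely many $\sim$-classes.
\item[(iii)] (Cofinality.) For every finite $Z\subseteq\I$ there is an embedding $f:\I\to\I$ such that
\begin{itemize}
\item[$\ast$] $\bar\eta\sim\bar\nu$ implies $\bar\eta Z\sim\bar\nu Z$, for tuples $\bar\eta,\bar\nu$ from $f(\I)$,
\item[$\ast$] for all $s_1,\dots,s_m\in X$ there are $t_1,\dots,t_m\in X\cap f(\I)^k$ with $s_1\dots s_m\sim t_1\dots t_m$.
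\end{itemize}
\item[(iv)] For every cardinal $\lambda$ there is $\I^\dagger$, with the same age as $\I$, such that for every $c:(\I^\dagger)^k\to\lambda$ some embedding $f:\I\to\I^\dagger$ satisfies $c(f(s))=c(f(t))$ whenever $s,t\in\X$ and $s\sim t$.
\item[(v)] $Y\subseteq\X$ for every $Y\in\bar Y$.
\end{itemize}
A \emph{witness} is a formula $\varphi(x,y)\in L$, with $x$ finite, together with an indiscernible array, such that $\varphi$ is consistent along $X$ and inconsistent along each $Y\in\bar Y$. The dividing line $D$ of the configuration is the class of complete theories that have no witness.
\end{definition}

These conditions are among those in \cite[Definitions 3.3 and 10.2]{Kim26}. So every member of $\mathfrak D^h_{n\text{-var}}$ arises in this way, and $\mathfrak D_{n\text{-var}}$ is the case $k=1$. From now on we fix a configuration and its dividing line $D$.

\begin{remark}\label{rem:basic}
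\begin{itemize}
\item[(i)] A formula mentions finitely many variables, so we can always truncate the $a_\eta$ of a witness to finite tuples.
\item[(ii)] A witness is inconsistent along $f(Y)$ for every embedding $f:\I\to\I$ and every $Y\in\bar Y$, by indiscernibility.
\item[(iii)] Suppose that $T_0$ is the theory of a reduct of $\M$, or of a structure definable in $\M$ without parameters. If $T_0\notin D$, then $T\notin D$. Indeed, apply modeling in $T$ to the array of a witness for $T_0$. This does not change its type in $T_0$.
\end{itemize}
\end{remark}

We use the following standard form of compactness.

\begin{fact}\label{fact:sep}
Let $\Sigma$ be a type-definable set, and let $\Delta$ be a set of formulas closed under Boolean combinations. If any two members of $\Sigma$ that agree on $\Delta$ also agree on $\varphi$, then $\varphi$ is equivalent on $\Sigma$ to a formula in $\Delta$.
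\end{fact}

\section{The $n$-variable theorem}

Cofinality allows a witness to use parameters from its own array.

\begin{lemma}\label{lem:par}
Let $a$ be indiscernible and let $B\subseteq A$ be finite. There is an embedding $f:\I\to\I$ such that $(a_{f(\eta)})_\eta$ is indiscernible over $B$, and every $L(B)$-formula consistent along $X$ is consistent along $f(X)$.

Thus, if such a formula is inconsistent along $f(Y)$ for all $Y\in\bar Y$, it becomes a witness with the array $(a_{f(\eta)}B)_\eta$ once its parameters are turned into parameter variables.
\begin{proof}
Choose a finite $Z$ with $B\subseteq a_Z$, and take $f$ from cofinality. The first clause of cofinality gives indiscernibility over $B$. Given a finite tuple $\bar s$ from $X$, the second clause gives $\bar t$ from $X\cap f(\I)^k$ with $\bar t\sim\bar s\sim f(\bar s)$. Hence $a_{f(\bar s)}\equiv_Ba_{\bar t}$. So the formula is consistent along $f(\bar s)$, and compactness applies.
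\end{proof}
\end{lemma}

\begin{theorem}[Theorem A]\label{thm:nvar}
Let $\varphi(x,y)$ be a witness with the array $a$, where $|x|$ is least among all witnesses. Then $|x|>0$, and every realization of $\varphi$ along $X$ is independent over $A$.
\begin{proof}
If $x$ were empty, $\varphi(a_s)$ would hold for all $s\in X$, hence for all $s\in\X$, and hence along each $Y$. So $|x|>0$.

Suppose that $(b_0,b')$ realizes $\varphi$ along $X$ and that $b_0\in\acl(Ab')$. Choose $\chi(x_0,x')\in L(A)$ such that $\chi(x_0,b')$ isolates $\tp(b_0/Ab')$, and put
\begin{equation}\label{eq:psi}
\psi(x',y):=\exists x_0\,\chi(x_0,x')\ \wedge\ \forall x_0\big(\chi(x_0,x')\to\varphi(x_0,x',y)\big).
\end{equation}
For each $s\in X$, the formula $\varphi(x_0,b',a_s)$ belongs to $\tp(b_0/Ab')$. So $b'$ realizes $\psi$ along $X$. If $c'$ realizes $\psi$ along a nonempty set $S$, then any $c_0$ with $\models\chi(c_0,c')$ gives a realization $(c_0,c')$ of $\varphi$ along $S$. So $\psi$ is inconsistent along every $f(Y)$. By Lemma \ref{lem:par}, $\psi$ yields a witness with fewer free variables, a contradiction.
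\end{proof}
\end{theorem}

\begin{remark}
The proof uses only cofinality and, to exclude empty $x$, the fact that some $Y$ lies in $\X$. The latter also follows from condition (vii) of Kim's definition. So the theorem holds as well under the reduced hypotheses of \cite[Section 4.2]{Kim26}.
\end{remark}

Let $H$ be a $\emptyset$-definable subset of $\M$. Consider the witnesses $\varphi(u,v,y)$, with free variables $uv$, which imply that all coordinates of $v$ lie in $H$. Every witness is of this form, with $v$ empty. Call such a witness \emph{$H$-shortest} if $(|u|,|v|)$ is lexicographically least.

\begin{corollary}\label{cor:rel}
If $(b,h)$ realizes an $H$-shortest witness along $X$, then $b$ is independent over $AH$ and $h$ is independent over $Ab$.
\begin{proof}
The formula (\ref{eq:psi}) implies $\exists x_0\varphi$, so it keeps the remaining coordinates of $v$ in $H$. If the second claim fails, use it to remove a coordinate of $v$. Suppose that a coordinate of $b$ is algebraic over $A$, the other coordinates of $b$, and a finite tuple $h'$ from $H$. Append to $v$ dummy variables for $h'$, required to lie in $H$, and then remove that coordinate of $u$. In both cases $(|u|,|v|)$ decreases.
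\end{proof}
\end{corollary}

The next consequence answers a question from \cite[Section 8]{Kim26}.

\begin{corollary}\label{cor:stable}
Every stable theory belongs to $D$.
\begin{proof}
Suppose that $T$ is stable and that $b$ realizes a witness $\varphi$ along $X$. Types over arbitrary sets are definable \cite[Chapter II]{She90}, so some $\theta(y)\in L(A)$ agrees with $\varphi(b,y)$ on tuples from $A$. Apply Lemma \ref{lem:par} to the parameters of $\theta$. Then $\theta$ holds along $f(X)$, and so along $f(\X)$ by indiscernibility over those parameters. Thus $b$ realizes $\varphi$ along each $f(Y)$, a contradiction.
\end{proof}
\end{corollary}

\section{Two lemmas for preservation problems}

The first lemma carries independence from the consistent part to the inconsistent part.

\begin{lemma}\label{lem:generic}
Let $T\in D$, let $a$ be indiscernible, and let $\psi(x,w,y)\in L(A)$ with $|x|=n$. Suppose that $(b,b')$ realizes $\psi$ along $X$, with $b$ independent over $A$. Then, for some $Y\in\bar Y$ and some embedding $f$, there is a realization $(c,c')$ along $f(Y)$ with $c_i\notin\acl(Ac_{<i})$ for $1\le i\le n$.
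\begin{proof}
For a cardinal $\kappa$, a \emph{$\kappa$-tree} consists of elements $c_\sigma$ for $\emptyset\ne\sigma\in\kappa^{\le n}$, distinct at siblings, and tuples $c'_\sigma$ for $\sigma\in\kappa^n$. Its \emph{branches} are the tuples $(c_{\sigma|1},\dots,c_{\sigma|n},c'_\sigma)$ with $\sigma\in\kappa^n$. For finite $m$, let $\psi_m$ say that its free variables form an $m$-tree all of whose branches satisfy $\psi(x,w,y)$.

No $\tp(b_i/Ab_{<i})$ is algebraic. So, level by level, we can build an $m$-tree whose branches realize $\tp(bb'/A)$. Thus every $\psi_m$ is consistent along $X$. The $\psi_m$ have the same parameters, so Lemma \ref{lem:par} gives one $f$ for all of them. Since $T\in D$, each $\psi_m$ is consistent along some $f(Y)$, and one $Y$ serves for infinitely many $m$.

By compactness there is a $\kappa$-tree with $\kappa>|T|+|A|$ whose branches realize $\psi$ along $f(Y)$. Choose a branch by avoiding, at each level, the algebraic closure of $A$ and the earlier choices.
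\end{proof}
\end{lemma}

The second lemma lengthens the parameters by an arbitrary function, which need not be definable. Let $d$ send each $e\in\M^m$ to a tuple that begins with $e$, of a fixed length at most $|T|$. A \emph{$d$-tuple} is a finite concatenation of values of $d$.

\begin{lemma}\label{lem:long}
Let $\varphi$ be a witness with an array of $m$-tuples. Then $\varphi$, with dummy parameter variables added, is a witness with an array $a$ such that
\begin{itemize}
\item[(i)] for each $s\in\X$, the tuple $a_s$ has the type of a $d$-tuple,
\item[(ii)] every formula true of some $a_{\bar\eta}$ is true of a $d$-tuple.
\end{itemize}
\begin{proof}
Let $e$ be the given array, and take $\I^\dagger$ for $2^{|T|}$ colours. By compactness there is $(e^\dagger_\nu)_{\nu\in\I^\dagger}$ with $e^\dagger_{\bar\nu}\equiv e_{\bar\eta}$ whenever $\bar\nu\sim\bar\eta$. Colour $t\in(\I^\dagger)^k$ by the type of $d(e^\dagger_{t_0})\dots d(e^\dagger_{t_{k-1}})$, and take $f$ as in Definition \ref{def:conf}(iv). Let $a$ be indiscernible and based on $(d(e^\dagger_{f(\eta)}))_{\eta\in\I}$. This gives (ii). Passing to a based array preserves any type that is constant on a $\sim$-class. Hence (i) holds, and the initial $m$-tuples of the $a_\eta$ form an array with the same type as $e$.
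\end{proof}
\end{lemma}

The free variables are unchanged, so a shortest or $H$-shortest witness remains one. Also, the tuples $a_s$ with $s\in\X$ realize only finitely many types. Hence
\[
\Omega:=\{y:y\equiv a_s\text{ for some }s\in\X\}
\]
is type-definable. We use this notation whenever we apply Lemma \ref{lem:long}.

\section{Lovely pairs, $H$-structures and generic subspaces}

Let $T$ be geometric, that is, $\acl$ has exchange and $T$ eliminates $\exists^\infty$. Let $L_H=L\cup\{H\}$, with $H$ a unary predicate. In this section and the next, $\acl$, $\dim$ and independence refer to $L$.

\begin{fact}[\cite{BV10,BV16,BdV22}]\label{fact:dense}
Let $T^*$ be $T_P$, $T^{ind}$ or $T^G_K$, and let $(\M,H)$ be a saturated model of $T^*$. Every non-algebraic $L$-type in one variable over a small set $B$ has a realization in $H$ (\emph{density}) and one outside $\acl(HB)$ (\emph{codensity}). Moreover:
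\begin{itemize}
\item[(i)] for $T_P$, the set $H$ is an elementary substructure of $\M$;
\item[(ii)] for $T^{ind}$, the set $H$ is independent;
\item[(iii)] for $T^G_K$, the set $H$ is a $K$-subspace, and if $\sum_j\lambda_jh_j=0$ with $h_j\in H$ and with $\lambda_j\in\mathbb F$ linearly independent over $K$, then all $h_j$ are $0$.
\end{itemize}
\end{fact}

The further predicates of $T^G_K$ in \cite{BdV22} are definable in $L_H$, so we omit them. A finite set $C$ is \emph{$H$-independent} if $\dim(C/H)=\dim(C/C\cap H)$.

\begin{lemma}\label{lem:bf}
Let $\sigma:C\to C'$ be an $L$-elementary bijection between finite $H$-independent sets, with $\sigma(C\cap H)=C'\cap H$. Then $\sigma$ is $L_H$-elementary.
\begin{proof}
We show that these maps form a back-and-forth system. The set $C$ stays $H$-independent when we add an element of $H$, of $\acl(C)$, or of $\M\setminus\acl(HC)$. If $e\in H\setminus\acl(C)$ or $e\notin\acl(HC)$, then density or codensity provides an image for $e$ of the same kind.

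If $e\in\acl(C)$, extend $\sigma$ to an $L$-elementary map by $e\mapsto e'$. By symmetry it suffices to show that $e\in H$ implies $e'\in H$. If $e\in H$, then $e\in\acl(C\cap H)$, since otherwise $\dim(C/H)<\dim(C/C\cap H)$. For $T_P$ we get $e'\in\acl(C'\cap H)\subseteq H$. For $T^{ind}$ we get $e\in C\cap H$, so $e'\in H$. For $T^G_K$, write $e=\sum_i\mu_ih_i$ with $h_i\in C\cap H$, and expand the $\mu_i$ in a $K$-basis of $\mathbb F$ containing $1$. Comparing coefficients of $1$ gives $e\in\spn_K(C\cap H)$, so again $e'\in H$.

Finally, any $e\in\acl(HC)$ becomes algebraic over $C$ after we add finitely many elements of $H$ by the previous steps.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:pairs}
$T\in D$ if and only if $T^*\in D$.
\begin{proof}
One direction is Remark \ref{rem:basic}(iii). For the other, suppose that $T\in D$ and that $\varphi(u,v,y)$ is an $H$-shortest witness for $T^*$.

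Fix a basis $B$ of $\M$ over $H$. For a finite tuple $e$, choose nonempty finite sets $\beta\subseteq B$ and $h\subseteq H$ with $e\subseteq\acl(\beta h)$ and $e\cap H\subseteq h$. Put $d(e)=(e,\beta,h)$, listing $\beta$ and $h$ as $\omega$-sequences with repetitions. The entries of a $d$-tuple form a finite set that is algebraic over its part in $B\cup H$, and so is $H$-independent. An entry lies in $H$ exactly when it equals an entry of an $h$-part.

Apply Lemma \ref{lem:long} in $T^*$, and consider the type-definable set
\[
\Sigma=\{(u,v,y):y\in\Omega,\ v\subseteq H,\ u\text{ is independent over }Hy\}.
\]
Each member of $\Sigma$ is $H$-independent, and its equality type determines which coordinates lie in $H$. By Lemma \ref{lem:bf} and Fact \ref{fact:sep}, $\varphi$ is equivalent on $\Sigma$ to an $L$-formula $\psi$.

By Corollary \ref{cor:rel}, a realization of $\varphi$ along $X$ is independent over $A$ and forms a member of $\Sigma$ with each $a_s$, $s\in X$. So it realizes $\psi$ along $X$. Lemma \ref{lem:generic}, applied in $T$, gives a realization $(b,h)$ of $\psi$ along some $f(Y)$ that is independent over $A$. Apply density to the coordinates of $h$ and then codensity to those of $b$, one at a time. Without changing the $L$-type over $A$, this makes $h\subseteq H$ and $b$ independent over $HA$. Now $(b,h,a_t)\in\Sigma$ for all $t\in f(Y)$. So $\varphi$ is consistent along $f(Y)$, a contradiction.
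\end{proof}
\end{theorem}

This proves Theorem B(ii)--(iv). The proof applies to any expansion by a unary predicate that satisfies density, codensity and Lemma \ref{lem:bf}. These are also the properties used for the special Mordell--Lang theories in \cite[Section 7.1]{Kim26}.

\section{Generic trivializations}

The theory $T^{gt}$ is that of the structure induced on $H$ by the parameter-free $L$-formulas, where $(\M,H)\models T^{ind}$ \cite{BV14}. To move a witness into $H$, we need names for algebraic elements that work for several tuples at once. The following lemma holds in any theory.

\begin{lemma}\label{lem:names}
Let $E\subseteq\M$ satisfy $\acl(E)=\M$. To each $e\in\M^m$ we can assign a tuple $g(e)$ from $E$, of a fixed length at most $|T|$, with $e\subseteq\acl(g(e))$ and the following property. If an elementary map $\sigma$ with domain contained in $E$ sends $g(e_i)$ to $g(e_i')$ for all $i<k$, then it extends to an elementary map sending $e_i$ to $e_i'$ for all $i<k$.
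\begin{proof}
Well-order $\M$ with $E$ as an initial segment. Each $\gamma\notin E$ is algebraic over its predecessors. Choose a finite set $S(\gamma)$ of predecessors over which some formula isolates the type of $\gamma$ over all its predecessors. For $\gamma\in E$ put $S(\gamma)=\emptyset$. By induction on the ordering, each $e$ lies in a finite set closed under $S$, and such a set is algebraic over its part in $E$. Let $c(e)$ be an $\omega$-enumeration of such a set, beginning with $e$.

Fix distinct $p,q\in E$. Since $|E|=|\M|$, we can also fix an injection $\ell:\M\to E$. Let $g(e)$ consist of
\begin{itemize}
\item[(i)] the sequence $c^0(e)$ obtained from $c(e)$ by replacing each entry outside $E$ by $p$,
\item[(ii)] the sequence $\ell(c(e))$,
\item[(iii)] a word in $p,q$ that begins with $pq$ and then records which formulas $c(e)c^0(e)$ satisfies.
\end{itemize}

Let $\sigma$ be as in the statement. By (iii), $c(e_i)c^0(e_i)\equiv c(e_i')c^0(e_i')$ for each $i$. By (ii), the maps $c(e_i)\mapsto c(e_i')$ are restrictions of one function $\tau$. By (i), $\tau$ agrees with $\sigma$ on the elements of $E$ in its domain.

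Add the finitely many other elements $\gamma$ of the domain of $\tau$ to $\sigma$ in increasing order, sending $\gamma$ to $\tau(\gamma)$. When $\gamma$ is reached, the current domain contains $S(\gamma)$ and consists of predecessors of $\gamma$. So $\tp(\gamma/S(\gamma))$ implies the type of $\gamma$ over that domain. The map $\tau$ is elementary on $S(\gamma)\cup\{\gamma\}$, because this set lies in a single $c(e_i)$. Hence the extended map is elementary.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:gt}
For geometric $T$, we have $T\in D$ if and only if $T^{gt}\in D$.
\begin{proof}
If $T\in D$, then $T^{ind}\in D$ by Theorem \ref{thm:pairs}, so $T^{gt}\in D$ by Remark \ref{rem:basic}(iii).

Conversely, let $\varphi(x,y)$ be a shortest witness for $T$. Take a monster model $(\M,H)$ of $T^{ind}$, extend $H$ to a basis $E$ of $\M$, and take $g$ from Lemma \ref{lem:names}. Apply Lemma \ref{lem:long} in $T$ with $d(e)=(e,g(e))$, and write the resulting array as $(e_\eta,g_\eta)_\eta$. By clause (ii) of that lemma, the set $G$ of all entries of the $g_\eta$ is independent. Consider the $L$-type-definable set
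\[
\Sigma=\{(x,y,z):(y,z)\in\Omega,\text{ and the set of entries of }xz\text{ is independent}\},
\]
where $y$ collects the $e$-parts and $z$ the $g$-parts.

We claim that on $\Sigma$ the type of $xz$ determines that of $xy$. Given two members of $\Sigma$, apply an automorphism to each so that its $(y,z)$ is a $d$-tuple. The entries of $x$ outside $z$ are independent over $z$, hence over $yz$. By density we can move them into $H$ while fixing $yz$. Now $xz\subseteq E$, and Lemma \ref{lem:names} proves the claim. By Fact \ref{fact:sep}, $\varphi(x,y)$ is equivalent on $\Sigma$ to an $L$-formula $\psi(x,z)$.

Let $b$ realize $\varphi$ along $X$. By Theorem \ref{thm:nvar}, $b\cup G$ is independent. By density, we may apply an $L$-automorphism and assume $b\cup G\subseteq H$. Then $(c,e_s,g_s)\in\Sigma$ for every tuple $c$ from $H$ of length $|x|$ and every $s\in\X$. So $\psi(x,g_s)$ and $\varphi(x,e_s)$ agree on $H$. Hence, in $H$, the formula $\psi$ is consistent along $X$ and inconsistent along each $Y$. The array $(g_\eta)_\eta$ is indiscernible in $T^{gt}$ by Lemma \ref{lem:bf}. Thus $T^{gt}\notin D$.
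\end{proof}
\end{theorem}

\section{Algebraically closed fields with a distinguished subfield}

Let $T$ be a complete $L$-theory of fields. A model of $\ACF_T$ is an algebraically closed field of infinite degree over a named subfield $P\models T$, with the symbols of $L$ beyond the ring language interpreted trivially outside $P$ \cite{dKN21}. Thus a field automorphism that restricts to an $L$-automorphism of $P$ is an automorphism of the whole structure.

\begin{theorem}
$T\in D$ if and only if $\ACF_T\in D$.
\begin{proof}
One direction is Remark \ref{rem:basic}(iii). If $P$ is finite, both theories are stable and Corollary \ref{cor:stable} applies. So suppose that $P$ is infinite, that $T\in D$, and that $\varphi(u,v,y)$ is a $P$-shortest witness in a monster model $\M$ of $\ACF_T$. Then $P$ is a saturated model of $T$ of cardinality $|\M|$.

Fix a transcendence basis $B$ of $\M$ over $P$ and an injection $j:B\to P$. Apply Lemma \ref{lem:names} to the pure field $\M$ with $E=P\cup B$. Obtain a tuple $h(e)$ in $P$ from $g(e)$ by replacing each entry $\gamma\in P$ by $(\gamma,\gamma)$, and each entry $\gamma\in B$ by $(j(\gamma),j(\gamma)+1)$. Apply Lemma \ref{lem:long} with $d(e)=(e,h(e))$. This gives an array $(e_\eta,h_\eta)_\eta$ with every $h_\eta$ in $P$. Put
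\[
\Sigma=\{(u,v,y,z):(y,z)\in\Omega,\ v\subseteq P,\ u\text{ is algebraically independent over the field }P(y)\}.
\]

We claim that on $\Sigma$ the $L$-type of $vz$ in $P$ determines the type of $uvy$. Take two members $(u,v,y,z)$ and $(u',v',y',z')$, and an $L$-automorphism $\sigma$ of $P$ sending $vz$ to $v'z'$. As before, we may assume that $(y,z)$ and $(y',z')$ are $d$-tuples. By the definition of $h$, the corresponding $g$-tuples have their $B$-entries in the same positions and with the same equalities, and $\sigma$ matches their $P$-entries. So $\sigma$ extends to a field isomorphism matching the $g$-tuples. This map is elementary in the pure field, by quantifier elimination. By Lemma \ref{lem:names}, $\sigma$ extends to a field isomorphism $P(y)\to P(y')$ sending $y$ to $y'$. Extend it by $u\mapsto u'$. The field $\M$ has the same transcendence degree over $P(y,u)$ and $P(y',u')$, so the map extends to a field automorphism of $\M$. This proves the claim.

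By Fact \ref{fact:sep}, $\varphi$ is equivalent on $\Sigma$ to an $L$-formula $\psi(v,z)$ evaluated in $P$. Let $(b,c)$ realize $\varphi$ along $X$. By Corollary \ref{cor:rel}, $b$ is independent over $AP$. So $\varphi(b,v,e_s)$ and $\psi(v,h_s)$ agree on $P$ for every $s\in\X$. In particular $c$ realizes $\psi$ along $X$. Since $T\in D$, some $c'$ in $P$ realizes $\psi$ along some $Y$. Then $(b,c')$ realizes $\varphi$ along $Y$, a contradiction.
\end{proof}
\end{theorem}

\section{Generic non-commutative derivations}

Let $T$ be a complete theory of fields of characteristic $0$ that is \emph{algebraically bounded}: over any set containing a model, $\acl$ is the relative algebraic closure of the field generated by that set. For finitely many derivations, we need the genericity axiom and the relative quantifier elimination of Fornasiero and Terzo.

\begin{fact}[{\cite[Section 4]{FT}}]\label{fact:FT}
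Let $(\M,\bar\delta)\models T^{\bar\delta,nc}_g$ be saturated, with $\bar\delta=(\delta_1,\dots,\delta_r)$, and let $K$ be a small elementary substructure. Write $\bar\delta c=(\delta_1c,\dots,\delta_rc)$.
\begin{itemize}
\item[(i)] Every formula over $K$ is equivalent to an $L(K)$-formula in finitely many iterated derivatives of its variables.
\item[(ii)] Let $W\subseteq\M^n\times\M^{nr}$ be $L$-definable over a small set $B$. If $W$ has a point whose first $n$ coordinates are independent over $B$ in $L$, then $W$ has a point of the form $(c,\bar\delta c)$.
\end{itemize}
\end{fact}

For infinitely many derivations, $T^{\bar\delta,nc}_g$ is the union of the theories for the finite subfamilies.

\begin{theorem}
Let $T'$ be a completion of $T^{\bar\delta,nc}_g$. Then $T\in D$ if and only if $T'\in D$.
\begin{proof}
One direction is Remark \ref{rem:basic}(iii). Suppose that $T\in D$ and that $\varphi$ is a witness for $T'$. It mentions finitely many derivations, so we may assume that $\bar\delta$ is finite. By modeling, make the array indiscernible over $K$. Append to each $a_\eta$ a fixed enumeration of $K$ and all iterated derivatives of $a_\eta$. The field $F$ generated by $A$ now contains $K$ and is closed under $\bar\delta$.

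Apply Fact \ref{fact:FT}(i). Introduce new free variables for the iterated derivatives of the free variables, and add the first-order differential equations that define them. After this, $\varphi$ is an $L$-formula in $y$, the free variables, and their first derivatives.

Take a realization along $X$ and split it as $(b,b')$, where $b$ is a transcendence basis of $F(b,b')$ over $F$. Split the free variables accordingly, so that
\[
\varphi(x,w,y)=\psi(x,w,\bar\delta x,\bar\delta w,y),\qquad\psi\in L.
\]
In characteristic $0$ there are polynomials $p_j\in F[x,w_j]$ such that $(b,b')$ satisfies
\[
\theta(x,w):=\bigwedge_j\big(p_j=0\ \wedge\ \partial p_j/\partial w_j\neq0\big).
\]
Let $p_j^\delta$ be obtained by applying $\delta\in\bar\delta$ to the coefficients of $p_j$. Every solution of $\theta$ satisfies
\[
\delta w_j=-\Big(p_j^\delta+\sum_i\frac{\partial p_j}{\partial x_i}\,\delta x_i\Big)\Big/\frac{\partial p_j}{\partial w_j}.
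\]
Write these equations as $\bar\delta w=R(x,\bar\delta x,w)$, where $R$ is a tuple of rational functions over $F$. Consider the $L(A)$-formula
\[
\chi(x,z,w,y):=\theta(x,w)\wedge\psi(x,w,z,R(x,z,w),y).
\]
Then $\chi(x,\bar\delta x,w,y)$ is equivalent to $\theta(x,w)\wedge\varphi(x,w,y)$.

The tuple $(b,\bar\delta b,b')$ realizes $\chi$ along $X$, and $b$ is independent over $A$ in $L$ by algebraic boundedness. By Lemma \ref{lem:generic}, applied in $T$, the formula $\chi$ has a realization along some $f(Y)$ whose $x$-part is independent over $A$. Choose a finite $S\subseteq f(Y)$ along which $\varphi$ is inconsistent. Fact \ref{fact:FT}(ii) applies to the set defined by $\exists w\bigwedge_{t\in S}\chi(x,z,w,a_t)$. It gives $c,c'$ with $\models\chi(c,\bar\delta c,c',a_t)$ for all $t\in S$. Thus $(c,c')$ realizes $\varphi$ along $S$, a contradiction.
\end{proof}
\end{theorem}

This completes the proof of Theorem B.

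\end{document}
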